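\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Limit laws for the Euclidean and chemical distances in ellipses percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

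\begin{document}
\maketitle

\begin{abstract}
We consider the Poisson Boolean model of planar ellipses with fixed width, uniform direction and lengths with tail exponent $\alpha\in(1,2)$. We prove that the shortest covered path between two connected points at distance $N$ has length $N+\Theta(N^{\alpha-1})$, and that the normalized excess converges in distribution. The limit is the least action of a path moving on a Poisson process of segments. Shortest paths wander at scale $N^{\alpha/2}$. We also determine the chemical distance exactly, with probability tending to one, in terms of two asymptotically independent growth rates. In particular, it has tight fluctuations around $2\log\log N/|\log(\alpha-1)|$.
\end{abstract}

\section{Introduction}

This paper gives limit laws for the two natural distances in the \emph{ellipses model} of Teixeira and Ungaretti~\cite{TU}. Take a Poisson point process (PPP) on $\RR^2\times[1,\infty)\times(-\pi/2,\pi/2]$ with intensity
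\begin{equation}\label{eq:model}
u\,dz\otimes\alpha R^{-1-\alpha}\,dR\otimes\pi^{-1}dV .
\end{equation}
Each point $(z,R,V)$ gives a closed ellipse with center $z$, direction $V$ and semi-axes $R$ and $1$. We write $\cE$ for the union of the ellipses, and $x\lra y$ if $x$ and $y$ lie in the same component of $\cE$. Throughout, $u>0$ and $\alpha\in(1,2)$. In this range $\cE$ has a unique unbounded component, whatever the value of $u$. We set
\[
\kappa:=\alpha-1,\qquad \beta:=\alpha2^{\alpha}u/\pi,\qquad N:=|x-y| .
\]

The \emph{Euclidean} or \emph{internal} distance $\cD(x,y)$ is the length of a shortest polygonal path from $x$ to $y$ in $\cE$. The \emph{chemical} distance $D(x,y)$ is the least number of ellipses in a chain from $x$ to $y$, consecutive ellipses of a chain being required to intersect. Hil\'ario and Ungaretti~\cite{HU} proved that, given $x\lra y$ and for any $\delta>0$, with probability tending to one
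\begin{equation}\label{eq:HU}
0\le \cD(x,y)-N\le N^{\frac{\alpha+2}{4}+\delta},\qquad
\frac{1-\delta}{\log\frac{2}{\kappa}}\le\frac{D(x,y)}{\log\log N}\le\frac{2+\delta}{\log\frac{2}{\alpha}} .
\end{equation}
Gracar and Korfhage~\cite{GK} later found the leading constant of the chemical distance for general convex grains. For ellipses it is $2/\log(1/\kappa)$. We know of no improvement of the bounds on $\cD$.

Our first result involves a variational problem. Describe a non-vertical segment by its left endpoint $p\in\RR^2$, its \emph{duration} $\tau>0$ (the length of its horizontal projection) and its slope $\sigma\in\RR$. Let $\Pi_1$ be a PPP of segments with intensity $dp\,\tau^{-1-\alpha}d\tau\,d\sigma$.

\begin{defi}
A \emph{route} in a family $\Pi$ of segments is a function $\gamma\in H^1[0,1]$ such that $\gamma(0)=\gamma(1)=0$ and $(t,\gamma(t))$ lies on a segment of $\Pi$ for almost every $t$. We put
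\[
\cA(\gamma):=\frac12\int_0^1\dot\gamma^2\,dt,\qquad X(\Pi):=\inf\{\cA(\gamma):\gamma\text{ is a route in }\Pi\},\qquad X_\alpha:=X(\Pi_1).
\]
A route that attains the infimum is called \emph{optimal}.
\end{defi}

\begin{teo}[Euclidean distance]\label{teo:euclid}
Let $u>0$ and $\alpha\in(1,2)$. Conditionally on $x\lra y$, as $|x-y|\to\infty$,
\begin{equation}\label{eq:limit}
\frac{\cD(x,y)-|x-y|}{|x-y|^{\alpha-1}}\ \xrightarrow{\ d\ }\ \frac{\pi}{\alpha2^\alpha u}\,X_\alpha .
\end{equation}
The law of $X_\alpha$ is carried by $(0,\infty)$, has no atoms, and satisfies $\PP(X_\alpha>\lambda)\le Ce^{-c\lambda}$.

Moreover, for every $\eta>0$ there is $\lambda$ such that, for large $N$, the following holds with conditional probability at least $1-\eta$. For every shortest path from $x$ to $y$, its maximal distance to the line through $x$ and $y$ lies in $[\lambda^{-1}N^{\alpha/2},\lambda N^{\alpha/2}]$.
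\end{teo}

For the second result let $\cC_0(x)=\{x\}$, and let $\cC_{n+1}(x)$ be the union of $\cC_n(x)$ and all ellipses that meet it. Let $R_n(x):=\max\{|z-x|:z\in\cC_n(x)\}$. We show in Proposition~\ref{prop:Y} that
\[
Y(x):=\lim_{n\to\infty}\kappa^n\log(1\vee R_n(x))
\]
exists almost surely, and that it lies in $(0,\infty)$ when $x\lra\infty$.

\begin{teo}[Chemical distance]\label{teo:chem}
Let $u>0$ and $\alpha\in(1,2)$. For $z\in\{x,y\}$ put
$W_z:=(\log\log|x-y|-\log Y(z))/\log(1/\kappa)$, and let $\{W_z\}$ be its fractional part. Then
\begin{equation}\label{eq:chem}
\lim_{|x-y|\to\infty}\PP\Bigl(D(x,y)=\lfloor W_x\rfloor+\lfloor W_y\rfloor+1+\I\bigl[\kappa^{\{W_x\}}+\kappa^{\{W_y\}}<\alpha\bigr]\Bigm| x\lra y\Bigr)=1 .
\end{equation}
Given $x\lra y$, the pair $(Y(x),Y(y))$ converges in law to two independent copies of $Y(o)$ conditioned on $o\lra\infty$. This limit law has no atoms.
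\end{teo}

Hence, with $\ell_N=\log\log N/\log(1/\kappa)$, the variables $D(x,y)-2\ell_N$ are tight given $x\lra y$. They converge in law along every sequence on which $\ell_N$ converges modulo one.

\subsection{Comparing with related models}

\noindent\textbf{Poisson lines and cylinders.}
In a planar Poisson line network the mean excess length is of order $\log N$, by work of Aldous and Kendall~\cite{AK} and Kendall~\cite{K11}. The near-geodesics of~\cite{K11} wander at scale $N^{1/2}$, and an anisotropic rescaling of the lines is used there to study traffic. Theorem~\ref{teo:euclid} formally matches these orders as $\alpha\downarrow1$, and our rescaling is the analogue of Kendall's. For Poisson cylinders, an upper bound $N^{1/2+\delta}$ on the excess is proved in~\cite{HLP}.

\medskip\noindent\textbf{Poisson roads.}
Routes are modeled on the $\Pi$-paths of Kendall~\cite{K17}, who considers lines with speed limits. In that model Blanc, Curien and Kahn~\cite{BCK} proved that geodesics do not pause en route. We need a weaker property of the same kind, Proposition~\ref{prop:singular}, which we prove directly. We do not prove that the optimal route is unique, so for the shortest paths themselves we obtain only subsequential limits.

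\medskip\noindent\textbf{Scale-free graphs.}
Theorem~\ref{teo:chem} is the counterpart of a result of van der Hofstad, Hooghiemstra and Znamenski~\cite{HHZ} on the configuration model with infinite variance degrees. The idea of expressing the distance through two doubly exponential growth rates comes from there. In their setting the rates are Davies' limits~\cite{Dav} for branching processes with infinite mean.

\subsection{Idea of proofs}

The mean number of ellipses that cross an $L\times h$ box lengthwise is of order $h^2L^{-\alpha}$. The natural width at scale $L$ is therefore $h=L^{\alpha/2}$. A deviation of this size spread over a length $L$ costs only $h^2/L=L^{\kappa}$. The hierarchical construction of~\cite{HU} pays instead for the full size of the gaps left at the ends of a long ellipse. We use a zigzag of crossing ellipses that never moves backwards, which gives the right order.

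For the limit law we divide horizontal distances by $N$ and vertical ones by $N^{\alpha/2}$. The major axes then converge to a PPP of segments, and excess length becomes action. Two things have to be shown.
\begin{description}
\item[Shortest paths converge to routes.] Short or steep ellipses, which cover a positive fraction of the plane, must be of no help in the limit. This follows from a count of segments along curves and from the vacant gaps left by steep ellipses.
\item[Optimal routes can be imitated.] A route uses infinitely many segments. If we keep finitely many, a gap of duration $\tau$ costs about $\tau^\kappa\gg\tau$ to fill, so a small total duration of gaps is not enough. We show that the times at which an optimal route changes segment have zero $\kappa$-dimensional Hausdorff measure. The gaps are then filled with a small independent sprinkling of ellipses.
\end{description}
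For the chemical distance, circuits of four long ellipses show that $R_{n+1}\approx R_n^{1/\kappa}$. Two balls of radii $N^a$ and $N^b$, with $a,b<1$, are joined by a single ellipse if $a+b>\alpha$ and not if $a+b<\alpha$. This gives~\eqref{eq:chem}.

\medskip\noindent\textbf{Remarks on the notation.}
Constants $c,C>0$ may vary from place to place and may depend on $u$ and $\alpha$. The closed ball is $B(z,r)$, and $|\cdot|$ also denotes Lebesgue measure on $\RR$. The \emph{axis} of an ellipse is its major axis. A non-vertical segment is identified with an affine function on an interval. We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''. Probability spaces are complete, so events defined by the existence of a path, being analytic, are measurable. Standard facts on Poisson processes can be found in~\cite{LP}.

\section{Crossings, circuits and zigzags}\label{sec:prelim}

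\noindent\textbf{Ellipses model.}
As observed in~\cite{HU}, a change of variables in~\eqref{eq:model} shows that the left and right endpoints of the axes form a PPP with intensity
\begin{equation}\label{eq:endpoints}
\beta\,|p-q|^{-2-\alpha}\,\I[\,|p-q|\ge2\,]\,dp\,dq .
\end{equation}
We may also describe an axis by its line $g$ and by the positions $s<t$ of its endpoints on $g$. The intensity is then $\beta(t-s)^{-1-\alpha}\I[t-s\ge2]\,ds\,dt\,dg$. Here $dg$ is the invariant measure on lines, which equals $(1+\sigma^2)^{-3/2}dh\,d\sigma$ for the line of slope $\sigma$ and height $h$ at a fixed abscissa.

\begin{lema}\label{lema:means}
\begin{enumerate}[(a)]
\item Let $G$ be a set of lines and let $I_g\subset g$ be segments of length $|I_g|\ge2$. The mean number of axes that contain $I_g$ for some $g\in G$ is $\frac{\beta}{\alpha\kappa}\int_G|I_g|^{-\kappa}dg$.
\item For $r\ge1$ and $R\ge2r$, let $T(z,r,R)$ be the event that every ellipse meeting $B(z,r)$ is contained in $B(z,R)$. Then $\PP(T(z,r,R)^c)\le CrR^{-\kappa}$.
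\item For $1\le r,r'\le N/8$, the mean number of ellipses that meet both $B(x,r)$ and $B(y,r')$ is at most $Crr'N^{-\alpha}$.
\end{enumerate}
\end{lema}

\begin{proof}
Item (a) is the identity $\int_\ell^\infty(v-\ell)v^{-1-\alpha}dv=\ell^{-\kappa}/(\alpha\kappa)$. An ellipse violating (b) has length $\ell\ge R/2$. Given $\ell$ and the direction, its center lies in a set of area at most $Cr\ell$, and we integrate against $\ell^{-1-\alpha}d\ell$. In (c) the axis meets $B(x,2r)$ and $B(y,2r')$. The lines that do so have measure at most $Crr'/N$, and the axis contains the part of its line between the two balls. Now use (a).
\end{proof}

\noindent\textbf{Circuits.}
For $2\le r\le R$ let $Q(z,r,R)$ be the following event. For each $j\in\{0,1,2,3\}$, some axis contains the chord $g\cap B(z,R)$ of a line $g$ whose closest point to $z$ is at a distance in $[r/4,r/2]$, in a direction within $1/100$ of $\pi/4+j\pi/2$. By Lemma~\ref{lema:means}(a),
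\begin{equation}\label{eq:Q}
\PP(Q(z,r,R))\ge\bigl(1-\exp(-crR^{-\kappa})\bigr)^4 .
\end{equation}
On this event the four axes contain the boundary of a convex quadrilateral that contains $B(z,r/4)$ and lies in the interior of $B(z,r)$. The next lemma is a version of~\cite[Lemma~7]{HU}.

\begin{lema}[Gluing]\label{lema:glue}
Let $r\ge1$. On $Q(z,5r,5r)$, any two points $a,b\in B(z,r)$ that are connected in $\cE$ to the complement of $B(z,5r)$ satisfy $\cD(a,b)\le Cr^3$.
\end{lema}

\begin{proof}
Take a chain with the fewest ellipses from $a$ to the boundary of the quadrilateral. All its ellipses but the last lie in $B(z,5r)$, non-consecutive ones are disjoint, and each has area at least $\pi$. So the chain has at most $Cr^2$ ellipses, and it contains a path from $a$ to the boundary of length at most $Cr^3$. Do the same for $b$ and join the two paths along the boundary.
\end{proof}

\noindent\textbf{On the conditioning.}
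The set $\cE$ has an unbounded component~\cite[Theorem~1.2]{TU}, which is unique because $\PP(Q(o,r,r))\to1$. Thus $\vartheta:=\PP(o\lra\infty)>0$. Let $A_\rho(x)$ be the event that $x$ is connected to the complement of $B(x,\rho)$. It depends only on the ellipses that meet $B(x,\rho)$. For $N>\rho$, almost surely
\begin{equation}\label{eq:sandwich}
\{x\lra\infty\}\cap\{y\lra\infty\}\subset\{x\lra y\}\subset A_\rho(x)\cap A_\rho(y).
\end{equation}
The two outer events differ by probability at most $2(\PP(A_\rho(o))-\vartheta)$, which vanishes as $\rho\to\infty$. For fixed $\rho$, Lemma~\ref{lema:means}(c) shows that the ellipses meeting $B(x,\rho)$ and those meeting $B(y,\rho)$ are asymptotically independent. Hence $\PP(x\lra y)\to\vartheta^2$.

\medskip\noindent\textbf{Zigzag construction.}
Let $\cD_r(p,q)$ be the length of a shortest path in $\cE$ from $B(p,r)$ to $B(q,r)$.

\begin{prop}\label{prop:zigzag}
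If $L=|p-q|$, $6\le r\le L$ and $\lambda>0$, then
\[
\PP\bigl(\cD_r(p,q)>L+\lambda L^\kappa\bigr)\le Ce^{-c\lambda}+Ce^{-cr^{2-\alpha}} .
\]
\end{prop}

\begin{proof}
We may take $p=(0,0)$, $q=(L,0)$ and $\lambda\ge1$. For $i\in\ZZ$ let $d_i=2^{-|i|-2}L$. Put $t_i=2d_i$ for $i\le0$ and $t_i=L-2d_i$ for $i\ge0$. Then $t_{i+1}-t_i$ and $t_i-t_{i-1}$ belong to $\{d_i,2d_i\}$. Let $k\ge0$ be minimal with $d_k\le r/3$, so that $d_k>r/6\ge1$. Fix $\theta\in(1/2,\alpha/2)$ and set
\[
h_i=\min\bigl\{d_i,\ (\lambda L^\alpha)^{1/2}2^{-\theta|i|}\bigr\}.
\]
Note that $h_{i+1}/h_i\in[1/2,2]$. For each $|i|\le k$ we look for an axis $e_i$, defined at least on $[t_{i-1},t_{i+1}]$, such that
\[
|e_i(t_i)|\le h_i/4,\qquad (-1)^i\dot e_i\in[h_i/d_i,\,2h_i/d_i].
\]
By Lemma~\ref{lema:means}(a), the mean number of such axes is at least
\[
ch_i^2d_i^{-\alpha}\ge c\min\{d_i^{2-\alpha},\ \lambda2^{(\alpha-2\theta)|i|}\}.
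\]
So all the $e_i$ exist outside an event of probability at most $Ce^{-c\lambda}+Ce^{-cr^{2-\alpha}}$.

We have $(-1)^ie_i(t_{i+1})\ge3h_i/4>|e_{i+1}(t_{i+1})|$, and likewise $(-1)^ie_{i+1}(t_i)\ge3h_{i+1}/4>|e_i(t_i)|$. Hence $e_i$ and $e_{i+1}$ cross at an abscissa in $(t_i,t_{i+1})$. Switching axes at these crossings gives the graph of a function on $[t_{-k},t_k]$, which joins $B(p,r)$ to $B(q,r)$. Since $\sqrt{1+\sigma^2}\le1+\sigma^2/2$, its length is at most
\[
L+6\sum_ih_i^2/d_i\le L+24\lambda L^\kappa\sum_i2^{-(2\theta-1)|i|}= L+C\lambda L^\kappa .
\]
Replacing $\lambda$ by $\lambda/C$ ends the proof.
\end{proof}

\section{Scaling limit of the Euclidean distance}\label{sec:euclid}

\subsection{The limiting problem}

Let $\Pi$ be a PPP of segments with intensity $\nu=\beta\,dp\,\tau^{-1-\alpha}d\tau\,d\sigma$, and write $X=X(\Pi)$. In terms of the two endpoints, $\nu=\beta\tau^{-2-\alpha}dp\,dq$. The map $(t,z)\mapsto(at,bz)$ therefore multiplies the intensity by $a^\alpha b^{-2}$. Taking $a=1$ gives
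\begin{equation}\label{eq:scaling}
X\overset{d}{=}X_\alpha/\beta ,
\end{equation}
and taking $b=a^{\alpha/2}$ preserves the law of $\Pi$. For given $\tau$ and $\sigma$, the left endpoints of the segments that meet an axis-parallel square of side $s$ fill an area
\begin{equation}\label{eq:area}
s^2+s\tau(1+|\sigma|).
\end{equation}
In particular, finitely many segments with $\tau>\delta$ and $|\sigma|\le K$ meet any bounded set.

Say that a segment has \emph{generation} $j\ge1$ if $\tau\in(2^{-j-1},2^{-j}]$, and generation $0$ if $\tau>1/2$. Put $h_j=2^{-j\alpha/2}$. The following bound is of the type known for greedy lattice animals~\cite{CGGK}.

\begin{lema}[Counting segments]\label{lema:count}
For each $M\ge1$ there is an almost surely finite $A_M$ with the following property. For every curve $\Gamma\subset[-M,M]^2$ of length at most $M$, every $j\ge0$ and every $K\ge1$, at most $A_MK^2/h_j$ segments of generation $j$ with $|\sigma|\le K$ come within distance $h_j$ of $\Gamma$.
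\end{lema}

\begin{proof}
It suffices to treat integer $K$. Constants here depend on $M$. Let $h=h_j$. Mark $\lceil M/h\rceil+1$ points along $\Gamma$ at spacing at most $h$, and round them to $h\ZZ^2$. The squares of side $6h$ centered at the rounded points cover the $h$-neighborhood of $\Gamma$. There are at most $Ch^{-2}$ choices for the first center and $25$ for each later one, so at most $e^{C/h}$ sequences of centers occur.

By~\eqref{eq:area}, the mean number of relevant segments that meet one square is at most
\[
CK\int(h^2+Kh\tau)\,\tau^{-1-\alpha}d\tau\le CK^2,
\]
the integral being over generation $j$. Here we used $\alpha>1$ when $j=0$, and $\tau\le h$ when $j\ge1$. For a fixed sequence the count is thus Poisson with mean at most $CK^2/h$. By the exponential Markov inequality and a union bound, the claim fails with $A$ in place of $A_M$ with probability at most $\sum_{j,K}\exp((C-A)K^2/h_j)$. This tends to $0$ as $A\to\infty$.
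\end{proof}

Summing over generations, for $\delta\le1/2$ the segments counted in Lemma~\ref{lema:count} that have $\tau\le\delta$ have total duration at most
\begin{equation}\label{eq:short}
CA_MK^2\delta^{1-\alpha/2}.
\end{equation}

\begin{lema}\label{lema:compact}
Almost surely, for every $M$ the routes with $\cA\le M$ form a compact set for uniform convergence. In particular, an optimal route exists if $X<\infty$.
\end{lema}

\begin{proof}
A sequence $\gamma_n$ of such routes has a subsequence converging uniformly and weakly in $H^1$ to some $\gamma$, and $\cA(\gamma)\le\liminf\cA(\gamma_n)$. The graphs lie in a fixed box and have bounded length. At almost every time spent on a segment, $\dot\gamma_n$ equals its slope. So $\gamma_n$ spends time at most $2M/K^2$ on segments with $|\sigma|>K$. By~\eqref{eq:short}, it spends time at most $C'K^2\delta^{1-\alpha/2}$ on segments with $|\sigma|\le K$ and $\tau\le\delta$, where $C'$ does not depend on $n$. The rest of the time is spent on a fixed finite family of segments. Their union is closed, so $\gamma$ spends time at least $1-2M/K^2-C'K^2\delta^{1-\alpha/2}$ on it. Let $\delta\to0$ and then $K\to\infty$.
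\end{proof}

An affine function is the unique minimizer of the action between two points. Hence
\begin{equation}\label{eq:taut}
\text{the times at which an optimal route lies on a given segment form an interval.}
\end{equation}
We call this the \emph{contact interval} of the segment.

\begin{lema}\label{lema:atoms}
For every $v\in[0,\infty)$ we have $\PP(X=v)=0$.
\end{lema}

\begin{proof}
Let $U$ be the set of segments $e$ such that $X(\Pi\cup\{e\})=v$ and some optimal route in $\Pi\cup\{e\}$ spends positive time on $e$. By Lemma~\ref{lema:compact} and the Mecke formula, $\PP(X=v)\le\EE\,\nu(U)$. We fix $\Pi$ and show that $\nu(U)=0$.

For $e$ defined on $[a,b]$, let $e^\theta$ be its restriction to $[a+\theta,b-\theta]$. By monotonicity, the set of $\theta$ with $e^\theta\in U$ is an interval. By Fubini's theorem, for almost every $e\in U$ we therefore have $e^\theta\in U$ for some $\theta>0$. We may also assume that $e$ avoids $(0,0)$ and $(1,0)$ and is parallel to no segment of $\Pi$.

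Let $\gamma$ be an optimal route in $\Pi\cup\{e^\theta\}$ that spends positive time on $e^\theta$. It is also optimal in $\Pi\cup\{e\}$. Its contact interval $[s,t]$ with $e$ satisfies $s<t$ and lies in $[a+\theta,b-\theta]\cap(0,1)$. Thus $\gamma-e$ has a constant nonzero sign just before $s$, and a constant nonzero sign just after $t$.

Let $\tilde e$ be a segment on $[a,b]$ such that $\tilde e-e$ has these two signs at $s$ and $t$ respectively. If $\tilde e$ is close enough to $e$, it meets $\gamma$ at times $s'<s$ and $t'>t$. Replacing $\gamma$ by $\tilde e$ on $[s',t']$ gives a route in $\Pi\cup\{\tilde e\}$ with action less than $v$, so $\tilde e\notin U$. In the two-dimensional space of segments on $[a,b]$, the set $U$ thus misses a sector with vertex $e$. Lebesgue's density theorem and Fubini's theorem give $\nu(U)=0$.
\end{proof}

\subsection{Singular times of optimal routes}

Call $t\in[0,1]$ \emph{singular} for an optimal route if it is not an interior point of a contact interval. The set $S$ of singular times is compact, contains $0$ and $1$, and has zero Lebesgue measure. The slopes in $\Pi$ are almost surely distinct, so on each component of $[0,1]\setminus S$ the route follows a single segment.

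\begin{prop}\label{prop:singular}
Almost surely, $\cH^\kappa(S)=0$ for every optimal route, where $\cH^\kappa$ is the $\kappa$-dimensional Hausdorff measure.
\end{prop}

\begin{proof}
If $f\in L^1(\RR)$ and $0\le\kappa<1$, the set of $t$ with $\limsup_{r\to0}r^{-\kappa}\int_{t-r}^{t+r}|f|>0$ has zero $\cH^\kappa$-measure~\cite[Section~2.4.3]{EG}. We apply this to $\dot\gamma^2$, extended by zero. It is then enough to find $\eta>0$ such that, for every $m$,
\[
S_m:=\Bigl\{t\in S:\ \int_{t-r}^{t+r}\dot\gamma^2\le\eta r^\kappa\ \text{ for all }r\le2^{-m}\Bigr\}
\]
has zero $\cH^\kappa$-measure.

\smallskip\noindent\emph{Step 1: two rare events.}
Let $\delta\le1/16$ and $\eta\le1/256$. For $p=(\bar t,\bar z)$ and $r>0$ let $J^\pm=\bar t\pm[r/2,3r/4]$. Let $F(p,r)$ be the event that there is an $H^1$ function $g$ on $J^+$ or on $J^-$, with
\begin{equation}\label{eq:cheap}
|g-\bar z|\le2r^{\alpha/2},\qquad\int\dot g^2\le r^\kappa,
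\end{equation}
that spends time at least $r/8$ on segments with $\tau\le\delta r$ and $|\sigma|\le r^{\alpha/2-1}$. Let $H(p,r)$ be the set of all segments with $\tau>\delta r$ and $|\sigma|\le\eta^{1/4}r^{\alpha/2-1}$ that meet $p+[-r,r]\times[-2r^{\alpha/2},2r^{\alpha/2}]$.

By scaling, $\PP(F(p,r))$ and $\nu(H(p,r))$ depend on neither $p$ nor $r$. The first tends to $0$ with $\delta$, by~\eqref{eq:short}. For fixed $\delta$ the second tends to $0$ with $\eta$, by~\eqref{eq:area}. Also, $F(p,r)$ involves only segments whose abscissae $s$ satisfy $7r/16\le|s-\bar t|\le13r/16$. So with $r_k=2^{-k-1}$, the events $F(p,r_k)$, $k\ge0$, are independent. Put
\[
U_1(p,n)=\sum_{k=0}^n\I[F(p,r_k)],\qquad U_2(p,n)=\#\Bigl(\Pi\cap\bigcup_{k=0}^nH(p,r_k)\Bigr).
\]
The first variable is binomial and the second is Poisson. Let $\rho=\kappa/10$. Given $\mu>0$, we can choose $\delta$ and then $\eta$ so that both means are at most $\mu n$ for $n\ge1$. Chernoff's bound gives $\PP(U_i(p,n)\ge\rho n)\le(e\mu/\rho)^{\rho n}$, which is at most $8^{-n}$ once $\mu$ is small. By the Borel--Cantelli lemma, almost surely for all large $n$,
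\begin{equation}\label{eq:U}
U_1(p,n)<\rho n\ \text{ and }\ U_2(p,n)<\rho n\qquad\text{for all }p\in2^{-n-4}\ZZ^2\cap[-n,n]^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: few scales carry singular times.}
Let $\gamma$ be optimal and let $t\in S_m$. Call $k$ \emph{active} if there is $t_k\in S$ with $|t_k-t|\in(r_k,2r_k]$. We claim that for $n$ large, uniformly in $t$, at most $m+4\rho n$ indices $k\in[0,n]$ are active.

Let $p$ be a point of the grid in~\eqref{eq:U} closest to $(t,\gamma(t))$. Let $k\in[m,n]$ be active and write $r=r_k$. Of the two intervals $J^\pm$ at scale $r$, let $J_k$ be the one on the side of $t_k$. Its points are at distance between $7r/16$ and $13r/16$ from $t$, so $J_k$ lies between $t$ and $t_k$. Since $t\in S_m$, the Cauchy--Schwarz inequality shows that $\gamma$ satisfies~\eqref{eq:cheap} on $J_k$. Moreover, $|\dot\gamma|>\eta^{1/4}r^{\alpha/2-1}$ for a time at most $\eta^{1/2}r\le r/16$ in $J_k$. As $|J_k|=r/4$, either $F(p,r)$ occurs, or during $J_k$ the route spends positive time on a segment of $\Pi\cap H(p,r)$.

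If $k'\ge k+3$ is also active, then the singular time $t$ or the singular time $t_{k'}$ lies strictly between $J_k$ and $J_{k'}$. By~\eqref{eq:taut}, the route cannot meet the same segment during both intervals. So each segment serves at most three indices. There are thus at most $m+U_1+3U_2$ active indices in $[0,n]$, and the claim follows.

\smallskip\noindent\emph{Step 3: covering.}
Every nonempty finite set $A\subset\RR$ has a point whose distances to the other points fall in at least $\log_4\#A$ different intervals $(r_k,2r_k]$. To see this, let $d>0$ be the diameter of $A$. Some interval of length $d/4$ contains at least a quarter of $A$, and we choose the point in this part by induction. Its distances within the part are at most $d/4$, while some point of $A$ is at distance at least $d/2$. This gives one more dyadic interval.

Apply this to a maximal $2^{-n}$-separated subset $A$ of $S_m$. Step 2 gives $\#A\le4^m2^{8\rho n}$ for large $n$. So $S_m$ is covered by this many intervals of length $2^{1-n}$. As $8\rho<\kappa$, we get $\cH^\kappa(S_m)=0$.
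\end{proof}

\subsection{Coupling and lower bound}

From now on $x=(0,0)$ and $y=(N,0)$. We set
\[
\eps=N^{\alpha/2-1},\qquad r=N^{\kappa/4},\qquad\Phi_N(t,z)=(Nt,N^{\alpha/2}z).
\]
Give each $e\in\Pi$ an independent uniform mark in $(0,1)$. Keep $e$ if its mark is at most $(1+\eps^2\sigma^2)^{-1-\alpha/2}$ and $\Phi_N(e)$ has length at least $2$. The map $\Phi_N$ preserves $\nu$ and turns the slope $\sigma$ into $\eps\sigma$. So the images of the kept segments have intensity~\eqref{eq:endpoints}, and we use them as the axes of the ellipses. This couples the models for all $N$, and each fixed segment is kept for all large $N$. We will prove that
\begin{equation}\label{eq:ZN}
Z_N:=\frac{\cD_r(x,y)-N}{N^\kappa}\longrightarrow X\quad\text{in probability.}
\end{equation}

An ellipse lies within distance $1$ of its axis. If the axis makes an acute angle $\phi$ with the horizontal, the differences $\Delta_1,\Delta_2$ between the coordinates of two points of the ellipse satisfy
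\begin{equation}\label{eq:thick}
|\Delta_1|\sin\phi\le|\Delta_2|+2,\qquad\text{where }\ \sin\phi\ge\tfrac12\min\{\tan\phi,1\}.
\end{equation}
Let $K_N=\log^3N$, and call an ellipse \emph{steep} if $\tan\phi>\eps K_N$. Put
\[
w=\frac{18\lceil\log^2N\rceil}{\eps K_N},\qquad p_0=\PP\bigl((\{0\}\times[0,2])\cap\cE=\varnothing\bigr).
\]
Then $\eps w\to0$ and $1\ll w\ll N$. Also $p_0>0$, because the mean number of ellipses meeting a bounded set is finite. Let $\cV_N$ be the event that, for all integers $|i|,|k|\le N$,
\[
\bigl|\{s\in[iw,(i+1)w]:\ \{s\}\times[k,k+2]\text{ meets no steep ellipse}\}\bigr|\ge p_0w/2 .
\]

\begin{lema}\label{lema:vacant}
The event $\cV_N$ holds w.h.p.
\end{lema}

\begin{proof}
Let $n=\lceil\log^2N\rceil$ and cut $[iw,(i+1)w]$ into $2n$ intervals of length $9/(\eps K_N)$. By~\eqref{eq:thick}, the part of a steep ellipse in $\RR\times[k,k+2]$ has horizontal extent at most $8/(\eps K_N)$. So the contributions of the even intervals are independent, and so are those of the odd ones. Each has mean at least $p_0$ times the length of the interval. By Hoeffding's inequality, a given pair $(i,k)$ fails with probability at most $2\exp(-np_0^2/2)$. A union bound concludes.
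\end{proof}

A \emph{geodesic} is a path in $\cE$ that is shortest between its endpoints. By convexity, it meets each ellipse in a segment. It can thus be cut into finitely many straight \emph{pieces} that lie in distinct ellipses.

\begin{prop}\label{prop:lower}
Almost surely the following holds. Let $N\to\infty$ along a sequence on which $\cV_N$ occurs. Let $\Gamma_N$ be geodesics from $B(x,r)$ to $B(y,r)$ of length $N+(\zeta+o(1))N^\kappa$, with $\zeta<\infty$. Then along a subsequence $\Phi_N^{-1}(\Gamma_N)$ converges in Hausdorff distance to the graph of a route $\gamma$ with $\cA(\gamma)\le\zeta$.
\end{prop}

\begin{proof}
Extend $\Gamma_N$ to $x$ and $y$ by two straight segments. The new length is $N(1+\eps^2\zeta_N)$, with $\zeta_N\to\zeta$. Parametrize the extended path by $[0,1]$ at constant speed, and let $(t_N,z_N)$ be its image under $\Phi_N^{-1}$. Then $\dot t_N^2+\eps^2\dot z_N^2=(1+\eps^2\zeta_N)^2$ and $\int\dot t_N=1$. Hence
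\[
\int_0^1(\dot t_N-1)^2+\eps^2\int_0^1\dot z_N^2=2\eps^2\zeta_N+\eps^4\zeta_N^2 .
\]
So $t_N$ converges uniformly to the identity. Along a subsequence, $z_N$ converges uniformly and weakly in $H^1$ to some $\gamma$ with $\gamma(0)=\gamma(1)=0$ and $\cA(\gamma)\le\zeta$. The rescaled curves have length at most some fixed $M$ and lie in $[-M,M]^2$. It remains to prove that the set $G$ of times at which $\gamma$ lies on a segment of $\Pi$ has full measure. Fix an interval $I\subset[0,1]$.

\smallskip\noindent\emph{Steep ellipses leave gaps.}
For each block $[iw,(i+1)w]\subset[r,N-r]$, consider the part of $\Gamma_N$ between its first visits to the abscissae $iw$ and $(i+1)w$. These parts do not overlap, and the vertical variation of $\Gamma_N$ is at most $M\eps N$. So the blocks whose part has vertical variation above $1$ have total length at most $M\eps Nw=o(N)$. Any other part stays in a strip $\RR\times[k,k+2]$ and takes every abscissa of its block. On $\cV_N$, a fraction at least $p_0/2$ of these abscissae must be taken by pieces whose ellipse is not steep. After rescaling, the horizontal projections of such pieces therefore cover a subset of $I$ of measure at least $p_0|I|/2-o(1)$.

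\smallskip\noindent\emph{Most of this is due to finitely many segments.}
Consider a piece whose ellipse is not steep and comes from a segment $e\in\Pi$ of generation $j$. The axis has length at least $2$ and slope at most $1$ in absolute value, so $N\tau\ge1$. Thus $e$ comes within distance $N^{-\alpha/2}\le h_j$ of the rescaled curve, and Lemma~\ref{lema:count} applies to it. The rescaled piece has horizontal extent at most $\tau+2/N\le3\tau$. Fix $K\ge1$ and $\delta\le1/2$.

If $K<|\sigma|\le K_N$, then~\eqref{eq:thick} improves this bound to $2|\Delta z|/K+4\min\{\tau,N^{-\alpha/2}\}$, where $\Delta z$ is the rescaled vertical increment of the piece. The ellipses are distinct, so these pieces contribute at most
\[
\frac{2M}{K}+4A_MK_N^2\sum_{j\ge0}2^{j\alpha/2}\min\{2^{-j},N^{-\alpha/2}\}
\le\frac{2M}{K}+CA_MK_N^2N^{-\frac\alpha2(1-\frac\alpha2)}=\frac{2M}{K}+o(1).
\]
The pieces with $|\sigma|\le K$ and $\tau\le\delta$ contribute at most $CA_MK^2\delta^{1-\alpha/2}$, by~\eqref{eq:short}.

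All other pieces come from the finitely many segments with $|\sigma|\le K$ and $\tau>\delta$ that meet $[-M-1,M+1]^2$. The union of these segments is closed and does not depend on $N$. If $t$ is in the projection of such a piece, then $(t,\gamma(t))$ is within distance $o(1)$ of this union, uniformly in $t$. Letting $N\to\infty$ we obtain
\[
|G\cap I|\ge p_0|I|/2-2M/K-CA_MK^2\delta^{1-\alpha/2}.
\]
Let $\delta\to0$ and then $K\to\infty$. We get $|G\cap I|\ge p_0|I|/2$ for every interval $I$, and Lebesgue's density theorem gives $|G|=1$.
\end{proof}

By Lemma~\ref{lema:vacant}, every sequence $N\to\infty$ has a subsequence along which, almost surely, $\cV_N$ eventually occurs. Along it, Proposition~\ref{prop:lower} gives $\liminf Z_N\ge X$. Hence, for all $M,\eta>0$,
\begin{equation}\label{eq:lower}
\PP\bigl(Z_N<\min\{X,M\}-\eta\bigr)\to0 .
\end{equation}
Together with Proposition~\ref{prop:zigzag}, this yields
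\begin{equation}\label{eq:tail}
\PP(X>\lambda+1)\le\liminf_{N\to\infty}\PP(Z_N>\lambda)\le Ce^{-c\lambda}.
\end{equation}
In particular, $X$ has finite mean.

\subsection{Proof of Theorem~\ref{teo:euclid}}

We first prove the matching upper bound.

\begin{prop}\label{prop:upper}
For every $\eta>0$ we have $\PP(Z_N>X+\eta)\to0$.
\end{prop}

\begin{proof}
Fix $\theta\in(0,1)$ and split $\Pi$ into independent processes $\Pi'$ and $\Pi''$ with intensities $(1-\theta)\nu$ and $\theta\nu$. Let $X'=X(\Pi')\ge X$. By~\eqref{eq:scaling}, $\EE(X'-X)=\theta\,\EE X/(1-\theta)$, which vanishes as $\theta\to0$. So it suffices to show that $\PP(Z_N>X'+2\eta)\to0$ for fixed $\theta$. We do so conditionally on $\Pi'$ and its marks. Constants may depend on $\theta$.

Let $\gamma$ be an optimal route in $\Pi'$ and let $\eta'>0$. By Proposition~\ref{prop:singular} and compactness, its singular times are covered by finitely many intervals whose lengths have $\kappa$-th powers summing to less than $\eta'$. Merging intervals does not increase this sum. We obtain disjoint nondegenerate closed intervals $I_1,\dots,I_n\subset[0,1]$, listed from left to right, which cover $S$ and satisfy $\sum_i|I_i|^\kappa<\eta'$.

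Let $p_i$ and $q_i$ be the images under $\Phi_N$ of the points of the graph of $\gamma$ above the endpoints of $I_i$. Then $p_1=x$, $q_n=y$, and $L_i:=|p_i-q_i|\sim N|I_i|$. Between $I_i$ and $I_{i+1}$ the route follows one segment, so $[q_i,p_{i+1}]\subset\cE$ for large $N$. The polygonal line $p_1q_1p_2\cdots q_n$ has length at most
\[
\int_0^1\sqrt{N^2+N^\alpha\dot\gamma^2}\,dt\le N+N^\kappa X' .
\]

We bridge the gaps with the ellipses coming from $\Pi''$, which form an independent ellipses model with intensity $\theta u$. Let $\Delta_i=(\cD_r(p_i,q_i)-L_i)^+/L_i^\kappa$, computed in that model. By Proposition~\ref{prop:zigzag}, $\limsup_N\PP(\Delta_i>\lambda)\le Ce^{-c\lambda}$. Hence $\limsup_N\EE\min\{\Delta_i,\lambda\}\le C$ for every $\lambda$, and Markov's inequality gives
\[
\limsup_{N\to\infty}\PP\Bigl(\sum_i\Delta_iL_i^\kappa>\eta N^\kappa\Bigr)\le Cne^{-c\lambda}+C\eta'/\eta .
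\]
The first term vanishes as $\lambda\to\infty$. By~\eqref{eq:Q}, w.h.p.\ the ellipses from $\Pi''$ realize $Q(z,5r,5r)$ at all the points $z=p_i,q_i$. Lemma~\ref{lema:glue} then joins the bridges to the segments $[q_i,p_{i+1}]$, at a total cost of at most $Cnr^3=o(N^\kappa)$. Thus $\limsup_N\PP(Z_N>X'+2\eta)\le C\eta'/\eta$, and $\eta'$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:euclid}]
The properties of $X_\alpha$ follow from~\eqref{eq:scaling}, \eqref{eq:tail} and Lemma~\ref{lema:atoms}. Proposition~\ref{prop:upper} and~\eqref{eq:lower} give~\eqref{eq:ZN}. W.h.p.\ both $Q(x,5r,5r)$ and $Q(y,5r,5r)$ occur. If also $x\lra y$, Lemma~\ref{lema:glue} gives $0\le\cD(x,y)-\cD_r(x,y)\le Cr^3$. Therefore, for every $\eta>0$,
\begin{equation}\label{eq:inprob}
\PP\bigl(x\lra y,\ |N^{-\kappa}(\cD(x,y)-N)-X|>\eta\bigr)\to0 .
\end{equation}

To deduce~\eqref{eq:limit}, we check that $X$ is asymptotically independent of $\{x\lra y\}$. By~\eqref{eq:sandwich}, we may replace this event by $A_\rho(x)\cap A_\rho(y)$ with $\rho$ fixed. The latter depends only on the marked segments in the set $\Lambda_N$ of segments passing within $(\rho+1)N^{-\alpha/2}$ of $(0,0)$ or $(1,0)$. A bounded function of $X$ can be approximated in $L^1$ by a bounded function of $\Pi\cap\Lambda$, for some $\Lambda$ with $\nu(\Lambda)<\infty$. Since $\nu(\Lambda\cap\Lambda_N)\to0$, w.h.p.\ $\Pi\cap\Lambda$ equals $\Pi\cap(\Lambda\setminus\Lambda_N)$, which is independent of $A_\rho(x)\cap A_\rho(y)$. As $\PP(x\lra y)\to\vartheta^2>0$, \eqref{eq:limit} follows from~\eqref{eq:inprob} and~\eqref{eq:scaling}.

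Finally, the optimal routes form a compact set by Lemma~\ref{lema:compact}, and this set does not contain the zero function because $X>0$. So their supremum norms lie in a random interval $[a,b]\subset(0,\infty)$. By~\eqref{eq:inprob} and Lemma~\ref{lema:vacant}, every sequence $N\to\infty$ has a subsequence along which the following holds almost surely: $\cV_N$ eventually occurs, and $N^{-\kappa}(\cD(x,y)-N)\to X$ over those $N$ with $x\lra y$. By Proposition~\ref{prop:lower}, every limit point of rescaled shortest paths is then an optimal route. Hence, w.h.p.\ on $\{x\lra y\}$, the maximal distance to the horizontal axis of every shortest path lies in $[aN^{\alpha/2}/2,\,2bN^{\alpha/2}]$. This proves the last claim.
\end{proof}

\section{Limit law for the chemical distance}\label{sec:chem}

The set $\cC_n(x)$ is connected and contains $x$, and $R_n=R_n(x)$ tends to infinity exactly when $x\lra\infty$. We use two deterministic facts.
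\begin{enumerate}[(i)]
\item If $R_n\ge r$ and $Q(x,r,R)$ occurs, then $\cC_n(x)$ meets the boundary of the quadrilateral. So $\cC_{n+1}(x)$ contains one of the four axes, and $R_{n+1}\ge R$.
\item If $R_n\le r$ and $T(x,r,R)$ occurs, then $R_{n+1}\le R$.
\end{enumerate}

\subsection{Growth of chemical balls}

\begin{prop}\label{prop:Y}
Almost surely on $\{x\lra\infty\}$, the limit $Y=\lim\kappa^n\log R_n$ exists and lies in $(0,\infty)$. Moreover, $\PP(Y=v)=0$ for every $v>0$.
\end{prop}

\begin{proof}
By~\eqref{eq:Q}, Lemma~\ref{lema:means}(b) and the Borel--Cantelli lemma, almost surely both $Q(x,e^k,(e^k/k^2)^{1/\kappa})$ and $T(x,e^k,(e^kk^2)^{1/\kappa})$ occur for all large integers $k$. Let $L_n=\log R_n$. If $L_n\to\infty$, then (i) and (ii) give $|\kappa L_{n+1}-L_n|\le C\log L_n$ for large $n$. So $L_n$ grows at least geometrically, and $\sum_n|\kappa L_{n+1}/L_n-1|<\infty$. This proves the first claim.

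For the second, let $A\ge1$ and $A'=\sum_{j\ge0}\kappa^j(A+j)$. Given $r$, define
\[
r_0^\pm=r,\qquad (r_{j+1}^\pm)^\kappa=e^{\pm(A+j)}r_j^\pm .
\]
Then $\kappa^j\log r_j^\pm\to\log r\pm A'$, and for $r\ge r_*(A)$ both sequences at least double at each step. Let
\[
G^-(r)=\bigcap_{j\ge0}Q(x,r_j^-,r_{j+1}^-),\qquad G^+(r)=\bigcap_{j\ge0}T(x,r_j^+,r_{j+1}^+).
\]
By~\eqref{eq:Q} and Lemma~\ref{lema:means}(b), we can fix $A$ so that each of these events has probability at least $1/2$ for all $r\ge r_*$.

Let $\cF_n$ be generated by the ellipses that meet $\cC_{n-1}(x)$. It determines $R_{n-1}$ and $R_n$. Given $\cF_n$, the other ellipses form a PPP whose intensity is the original one, restricted to ellipses that miss $\cC_{n-1}(x)$. Suppose that $R_n\ge r_*$ and $R_n>4R_{n-1}+4$. By the first claim, this holds for all large $n$ on $\{x\lra\infty\}$.

The revealed ellipses lie in $B(x,R_n)$, so they cannot violate $G^+(R_n)$. This event therefore has conditional probability at least $1/2$. On it, (ii) gives $Y\le\kappa^n(L_n+A')$.

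Next let $R'=(e^{2A'}R_n)^{1/\kappa}$. The event $Q(x,R_n,R')\cap G^-(R')$ involves only axes on lines at distance at least $R_n/4$ from $x$. Their ellipses miss $\cC_{n-1}(x)$. By~\eqref{eq:Q} and the FKG inequality, this event has conditional probability at least some $c>0$. On it, (i) gives
\[
Y\ge\kappa^{n+1}(\log R'-A')>\kappa^n(L_n+A').
\]

Consequently $\PP(Y=v\mid\cF_n)\le1-\min\{c,1/2\}$ for all large $n$, almost surely on $\{x\lra\infty\}$. By L\'evy's zero-one law, this conditional probability tends to $1$ almost surely on $\{Y=v\}$. So $\PP(Y=v)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:chem}}

\begin{proof}[Proof of Theorem~\ref{teo:chem}]
Take $x=(0,0)$ and $y=(N,0)$. By~\eqref{eq:sandwich}, we may condition on $\{Y(x)>0,Y(y)>0\}$ instead of $\{x\lra y\}$. The variable $Y(x)$ is approximated in probability by functions of the ellipses meeting $B(x,\rho)$, with $\rho$ large, and the same goes for the indicator of $\{Y(x)>0\}$. So Lemma~\ref{lema:means}(c) and Proposition~\ref{prop:Y} give the statements on $(Y(x),Y(y))$.

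Write $n=\lfloor W_x\rfloor$, $m=\lfloor W_y\rfloor$, $a=\kappa^{\{W_x\}}$ and $b=\kappa^{\{W_y\}}$. Then $a\log N=\kappa^{-n}Y(x)$. By Proposition~\ref{prop:Y},
\begin{equation}\label{eq:radii}
R_{n-1}(x)=N^{\kappa a+o(1)},\qquad R_n(x)=N^{a+o(1)},
\end{equation}
where $o(1)$ tends to $0$ in probability. The same holds for $y$, $m$ and $b$.

It suffices to prove~\eqref{eq:chem} along sequences on which $\ell_N$ converges modulo one. Along such a sequence, $(a,b)$ converges in law to a pair of independent variables without atoms. The limit lies almost surely in $(\kappa,1)^2$ and off the line $a+b=\alpha$. We may therefore assume that $(a,b)$ lies in a fixed compact subset of a rectangle $(a_-,a_+)\times(b_-,b_+)$ whose closure lies in $(\kappa,1)^2$ and misses that line. Indeed, finitely many such sets carry all but an arbitrarily small part of the probability.

\smallskip\noindent\emph{Lower bound.}
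W.h.p.\ $\cC_n(x)\subset B(x,N^{a_+})$ and $\cC_m(y)\subset B(y,N^{b_+})$. These balls are disjoint, so $D(x,y)\ge n+m+1$. Equality requires an ellipse that meets both balls. If $a_++b_+<\alpha$, then by Lemma~\ref{lema:means}(c) w.h.p.\ there is none, and $D(x,y)\ge n+m+2$.

\smallskip\noindent\emph{Upper bound.}
For $s\in(0,1)$ let $B_s=[-N^s,N^s]\times[-N^s/2,N^s/2]$. If $\kappa s<s_0<s$, then $Q(x,N^{s_0},N^s)$ holds w.h.p., by~\eqref{eq:Q}. Its four axes pass within $o(N^s)$ of $x$ at angles close to $\pm\pi/4$, so each of them crosses $x+B_s$ from top to bottom. Take $s_0$ close to $\kappa s$ and use (i) and~\eqref{eq:radii}. We find that w.h.p.
\begin{itemize}
\item $\cC_n(x)$ contains a top-bottom crossing of $x+B_{a_-}$;
\item $\cC_m(y)$ contains a top-bottom crossing of $y+B_{b_-}$;
\item $\cC_{n+1}(x)$ contains a top-bottom crossing of $x+B_s$, for any fixed $s\in(0,1)$.
\end{itemize}

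Let $s,t\in(0,1)$ satisfy $s+t>\alpha$. Consider the lines whose height is in $[-N^s/4,N^s/4]$ at abscissa $0$ and in $[-N^t/4,N^t/4]$ at abscissa $N$. They have measure at least $cN^{s+t-1}$. Their slopes are $o(1)$, so they cross both $x+B_s$ and $y+B_t$ from left to right. By Lemma~\ref{lema:means}(a), the mean number of axes that contain the part of such a line above $[-N,2N]$ is at least $cN^{s+t-\alpha}$, which tends to infinity. So w.h.p.\ one ellipse meets every top-bottom crossing of both boxes.

If $a_-+b_->\alpha$, we take $(s,t)=(a_-,b_-)$ and get $D(x,y)\le n+m+1$. In any case $1+b_->\alpha$, so we can take $t=b_-$ and $s$ close to $1$, which gives $D(x,y)\le n+m+2$. Together with the lower bound, this proves~\eqref{eq:chem}.
\end{proof}

\end{document}
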